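\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\whP}{\widehat P}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}

\title[Dual walks and birational rowmotion]{Dual Walks and Birational Rowmotion\\ on Products of Two Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birational rowmotion is a dynamical system on the labelings of a finite poset by rational functions. For a product of two chains, Musiker and Roby expressed each of its iterates as a ratio of generating functions for non-intersecting lattice paths. Their proof, and the later one by Johnson and Liu, rest on a quadratic relation of Pl\"ucker type.

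We give a short, self-contained proof that uses no such relation, no determinants and no subtraction. Up to endpoint factors, each generating function is the probability of an event for coalescing walks going up the poset. The same event can be described by dual walks going down, and passing from one description to the other performs one step of rowmotion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Rowmotion} is a permutation of the order ideals of a finite poset, studied by Brouwer and Schrijver~\cite{BS74} and factored into local involutions, or \emph{toggles}, by Cameron and Fon-der-Flaass~\cite{CF95}; see~\cite{SW12} for its history. Einstein and Propp~\cite{EP} lifted toggles to birational maps and so defined \emph{birational rowmotion} $\rho_B$. On the product of chains $[0,r]\times[0,s]$, Grinberg and Roby~\cite{GR15} proved that $\rho_B$ has period $r+s+2$ and obeys a reciprocity law between antipodal elements. Musiker and Roby~\cite{MR} then found an explicit formula for all the iterates in terms of non-intersecting lattice paths. This formula is our subject.

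The proof in~\cite{MR} checks that the formula satisfies the toggle recurrence. This needs a Pl\"ucker-like relation, which is proved by a bijection on pairs of path families and then refined to handle the boundary of the poset. The simplest proof we know in the literature is that of Johnson and Liu~\cite{JL1}. They transfer the paths bijectively to an auxiliary network, convert the generating functions to minors by the Lindstr\"om--Gessel--Viennot lemma, and obtain the quadratic relation from the Desnanot--Jacobi identity. The toggle recurrence follows, with degenerate cases where minors vanish.

We do not check the recurrence. We show instead that applying $\rho_B$ to the labels, while raising the paths by one rank, leaves the formula unchanged. This reduces every iterate to the first. The invariance comes from describing a single event in two ways (Lemma~\ref{lem:dual}) and cancelling some endpoint factors (Lemma~\ref{lem:ends}). One argument covers the interior and the boundary, and no outside result is used.

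The duality involved is not new. In probability it is the duality between forward and backward coalescing walks, due to Arratia~\cite{Arr79} and T\'oth and Werner~\cite{TW98}. The idea of applying it to a step of rowmotion belongs to Johnson and Liu~\cite[\S3]{JL2}, who use it, as a bijection between weighted arborescences, to prove their \emph{chain shifting lemma}. Our contribution is a choice of events for which this duality yields the whole Musiker--Roby formula.

Section~\ref{sec:defs} contains the definitions, the theorem, a reformulation with an example, and the applications to periodicity and homomesy. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:connect} discusses related work and further questions.

\section{Definitions and main result}\label{sec:defs}

\subsection{Definition of birational rowmotion}

Throughout, $P=[0,r]\times[0,s]\subset\ZZ^2$ has the componentwise order. The \textbf{rank} of $u=(u_1,u_2)$ is $|u|=u_1+u_2$. We put $e_1=(1,0)$, $e_2=(0,1)$ and $\delta=(1,1)$. The poset $\whP$ is $P$ with a new least element and a new greatest element, and these two always carry the label $1$. For a function $f$ and a set $X$ we abbreviate
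\[
f(X):=\prod_{u\in X}f(u).
\]

Let $\KK$ be any field and let $x=(x_u)_{u\in P}$ be a labeling by indeterminates. A labeling $f\colon P\to\KK(x)$ is \textbf{generic} if its values are algebraically independent over $\KK$.

\begin{definition}\label{def:row}
The \textbf{toggle} at $v\in P$ replaces the label $f(v)$ by
\[
\frac{1}{f(v)}\cdot\frac{\sum_{u\lessdot v}f(u)}{\sum_{w\gtrdot v}1/f(w)},
\]
with covers taken in $\whP$, and keeps the other labels. \textbf{Birational rowmotion} $\rho_B$ toggles each element of $P$ once, from top to bottom.
\end{definition}

The second fraction is a nonzero rational function of the labels other than $f(v)$. Hence each toggle is an involution on the set of generic labelings, and $\rho_B$ is a permutation of that set. For $k\in\ZZ$ we write $\rho_B^k(i,j)$ for the label of $(i,j)$ in $\rho_B^kx$.

\subsection{The main result: the lattice path formula}

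For a generic labeling $f$ and $v\in P$, set
\[
A^f(v):=\frac{\sum_{u\lessdot v}f(u)}{f(v)},\qquad A_{ij}:=A^x(i,j),
\]
again with covers in $\whP$. A \textbf{lattice path} is a nonempty sequence in $P$ with steps $e_1$ and $e_2$. A family of lattice paths is \textbf{non-intersecting} if its members are vertex-disjoint. We identify a path or a family with its vertex set when taking products.

\begin{definition}[{\cite{MR}}]\label{def:phi}
Let $(p,q)\in P$ and $0\le h\le\min\{r-p,s-q\}+1$. Define the hexagon
\[
H_h(p,q):=\{u\in P:\ u\ge(p,q),\ \ p+q+h-1\le|u|\le r+s-h+1\}
\]
and, for $1\le\ell\le h$, the points $s_\ell=(p+h-\ell,\,q+\ell-1)$ and $t_\ell=(r-\ell+1,\,s-h+\ell)$. Then
\[
\varphi_h(p,q):=\sum_{\calL}\ \prod_{(i,j)\in H_h(p,q)\setminus\calL}A_{ij},
\]
where $\calL$ runs over the non-intersecting families of $h$ paths from $\{s_1,\dots,s_h\}$ to $\{t_1,\dots,t_h\}$. We also write $[z]_+=\max\{z,0\}$, and $\mu^{(a,b)}$ for the substitution $A_{ij}\mapsto A_{i-a,j-b}$.
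\end{definition}

Such a family automatically lies in the hexagon. It joins $s_\ell$ to $t_\ell$ for each $\ell$, because disjoint paths keep their left-to-right order.

\begin{theorem}[{\cite[Thm.~2.7]{MR}}]\label{thm:main}
Let $(i,j)\in P$ and $k\in[0,r+s+1]$, and put $M=[k-i]_++[k-j]_+$.

\textbf{(a)} If $M\le k$, then
\[
\rho_B^{k+1}(i,j)=\mu^{([k-j]_+,[k-i]_+)}
\left(\frac{\varphi_{k-M}(i-k+M,\,j-k+M)}{\varphi_{k-M+1}(i-k+M,\,j-k+M)}\right).
\]

\textbf{(b)} If $M\ge k$, and indeed for every $k\in\ZZ$,
\[
\rho_B^{k+1}(i,j)=1/\rho_B^{k-i-j}(r-i,s-j).
\]
\end{theorem}

Since $k-M=\min\{k,\,i,\,j,\,i+j-k\}$, the hypothesis of (a) says that $k\le i+j$. For the remaining $k\le r+s+1$ we have $0\le k-i-j-1\le(r-i)+(s-j)$, so (a) evaluates the right side of (b).

The shifts and the number $M$ disappear if we index a family of paths by its displacement and its starting rank.

\begin{definition}\label{def:W}
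For $d\in\NN^2$ (where $0\in\NN$) and $n\in\ZZ$, let
\[
S(d,n):=\{u\in P:\ |u|=n,\ u+d\in P\}.
\]
A \textbf{$(d,n)$-family} is a non-intersecting family consisting of one path from $u$ to $u+d$ for each $u\in S(d,n)$. Summing over all $(d,n)$-families, put
\[
W_f(d,n):=\sum_{\calL}\frac1{A^f(\calL)},\qquad
W^\circ_f(d,n):=\sum_{\calL}\frac1{A^f(\calL^\circ)},
\]
where $\calL^\circ$ is $\calL$ without the endpoints of its paths. Both sums are $1$ if $S(d,n)$ is empty.
\end{definition}

\begin{proposition}\label{prop:main}
Let $f$ be generic, $v\in P$ and $0\le k\le|v|$. Put $d=(r,s)-v$ and $n=|v|-k$. Then $W_f(d,n)\neq0$ and
\begin{equation}\label{eq:main}
(\rho_B^{k+1}f)(v)=\frac{W^\circ_f(d+\delta,\,n-1)}{W_f(d,\,n)}.
\end{equation}
\end{proposition}

We check in Section~\ref{ss:a} that this is Theorem~\ref{thm:main}(a) in different notation.

\begin{eg}\label{eg:main}
Take $P=[0,3]\times[0,2]$ and $v=(2,1)$, the case worked out in~\cite{MR}. The paths have displacement $(2,2)$ in the numerator of~\eqref{eq:main} and $(1,1)$ in the denominator. Their starting points are as follows.
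\[
\begin{array}{c|cccc}
 &k=0&k=1&k=2&k=3\\ \hline
\text{numerator}&\text{none}&(1,0)&(0,0)&\text{none}\\
\text{denominator}&(2,1)&(2,0),\,(1,1)&(1,0),\,(0,1)&(0,0)
\end{array}
\]
The column $k=2$ is a translate of the column $k=1$, which accounts for the shift $\mu^{(1,0)}$ in the theorem. The last column gives
\[
\rho_B^4(2,1)=\left(\frac1{A_{00}A_{10}A_{11}}+\frac1{A_{00}A_{01}A_{11}}\right)^{-1}=\frac1{x_{11}}.
\]
\end{eg}

\subsection{Applications of the formula}

As in~\cite{MR}, the theorem implies reciprocity, periodicity and file homomesy.

\begin{corollary}[{\cite{GR15}}]\label{cor:period}
For $(i,j)\in P$ we have $\rho_B^{i+j+1}(i,j)=1/x_{r-i,s-j}$ and $\rho_B^{r+s+2}(i,j)=x_{ij}$.
\end{corollary}

\begin{proof}
The first identity is (b) with $k=i+j$. Taking $k=r+s+1$ gives $\rho_B^{r+s+2}(i,j)=1/\rho_B^{(r-i)+(s-j)+1}(r-i,s-j)$, which is $x_{ij}$ by the first identity.
\end{proof}

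The \textbf{files} of $P$ are the sets $F_c=\{(i,j)\in P: j-i=c\}$. The next statement is proved in Section~\ref{ss:file}.

\begin{corollary}[{\cite{EP,MR}}]\label{cor:file}
For every $c$, the product $\Pi_c:=\prod_{k=0}^{r+s+1}\prod_{(i,j)\in F_c}\rho_B^k(i,j)$ equals $1$.
\end{corollary}

\section{Proof of the main theorem}\label{sec:proofs}

Fix a generic labeling $f$ and let $g=\rho_Bf$. For $v\in P$ put
\[
\alpha(v)=\sum_{w\gtrdot v}\frac1{g(w)},\qquad \beta(v)=\sum_{u\lessdot v}g(u),
\]
with covers in $\whP$. These are nonzero, and $\alpha(r,s)=\beta(0,0)=1$. When $v$ is toggled, the elements above it carry their $g$-labels and those below it their $f$-labels. So $g(v)=A^f(v)/\alpha(v)$, and we have
\begin{equation}\label{eq:A}
A^f(v)=g(v)\,\alpha(v),\qquad A^g(v)=\beta(v)/g(v).
\end{equation}

We use the language of probability for weights in $\KK(x)$ that sum to $1$. All sums are finite, and positivity plays no role.

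\subsection{The case $k=0$}\label{ss:zero}

Give a cover $u\lessdot w$ of $P$ the probabilities
\begin{equation}\label{eq:steps}
p^\uparrow(u,w)=\frac1{\alpha(u)\,g(w)},\qquad p^\downarrow(u,w)=\frac{g(u)}{\beta(w)}
\end{equation}
of being taken upward from $u$ and downward from $w$. The upward probabilities from any $u\ne(r,s)$ sum to $1$, as do the downward probabilities from any $w\neq(0,0)$. Multiplying along a lattice path $L$ from $u$ to $w$ and using~\eqref{eq:A}, we get
\begin{equation}\label{eq:path}
p^\uparrow(L)=\frac{g(u)\,\alpha(w)}{A^f(L)},\qquad
p^\downarrow(L)=\frac{\beta(u)}{g(w)\,A^g(L)}.
\end{equation}
An upward walk from $v$ must end at $(r,s)$, and a downward walk must end at $(0,0)$. In each case the probabilities~\eqref{eq:path} sum to $1$, so
\begin{equation}\label{eq:transfer}
\sum_{L\colon v\to(r,s)}\frac1{A^f(L)}=\frac1{g(v)},\qquad
\sum_{L\colon(0,0)\to v}\frac1{A^g(L)}=g(v).
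\end{equation}
(These are the transfer map formulas of~\cite{EP}.) For $k=0$ we have $S(d,n)=\{v\}$ and $S(d+\delta,n-1)=\emptyset$, so the first formula proves Proposition~\ref{prop:main} in this case.

\subsection{The case $k\ge1$}\label{ss:general}

We now run all the upward and downward walks together. A \textbf{square} is a subset $\{u,u+e_1,u+e_2,u+\delta\}$ of $P$. Every square satisfies
\begin{equation}\label{eq:square}
\beta(u+\delta)=\alpha(u)\,g(u+e_1)\,g(u+e_2),
\end{equation}
since both sides equal $g(u+e_1)+g(u+e_2)$. Therefore, for $e\in\{e_1,e_2\}$,
\[
p^\uparrow(u,\,u+e)=p^\downarrow(u+\delta-e,\,u+\delta).
\]
Let each square independently choose a \textbf{direction} $e$ with this probability, and set
\[
\up(u)=u+e,\qquad \dn(u+\delta)=u+\delta-e
\]
(Figure~\ref{fig:square}). If $u$ has just one upper cover in $P$, let $\up(u)$ be that cover, and define $\dn$ likewise for elements with just one lower cover. The values of $\up$ are then independent with law $p^\uparrow$, and the values of $\dn$ are independent with law $p^\downarrow$.

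\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,>=stealth]
\foreach \sh/\sg/\nm in {0/-1/1,5/1/2}{
\begin{scope}[xshift=\sh cm]
\draw[gray,dotted] (0,0)--(1,1)--(0,2)--(-1,1)--cycle;
\draw[->,very thick,blue] (0,0)--(\sg,1);
\draw[->,very thick,red,dashed] (0,2)--({-1*\sg},1);
\node[below] at (0,0) {$u$};
\node[above] at (0,2) {$u+\delta$};
\node at (0,1) {$e_{\nm}$};
\end{scope}}
\end{tikzpicture}
\caption{The two directions of a square, with $\up$ solid and $\dn$ dashed.}
\label{fig:square}
\end{figure}

For any $d\in\NN^2$ and $n\in\ZZ$, put $m=|d|$ and consider the events
\begin{align*}
U(d,n)&:\quad \up^m(u)=u+d\ \text{ for all }u\in S(d,n),\\
D(d,n)&:\quad \dn^m(u+d)=u\ \text{ for all }u\in S(d,n).
\end{align*}

\begin{lemma}\label{lem:dual}
The events $U(d,n)$ and $D(d,n+1)$ are equal.
\end{lemma}

\begin{proof}
Let $c\in\{1,2\}$ index a coordinate. If $u,z\in P$ and $|z|=|u|+2$, then
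\[
\up(u)_c<z_c\iff u_c<\dn(z)_c.
\]
Indeed, both sides fail if $z_c\le u_c$, and both hold if $z_c\ge u_c+2$. Otherwise $z=u+\delta$, and both say that the square between $u$ and $z$ does not have direction $e_c$. Applying this $m$ times shows that
\[
\up^m(u)_c<z_c\iff u_c<\dn^m(z)_c\qquad\text{when }|z|=|u|+m+1.
\]
For $u\in S(d,n)$ and $w=u+e_c\in S(d,n+1)$, the choice $z=w+d$ gives
\begin{equation}\label{eq:adj}
\up^m(u)_c\le(u+d)_c\iff \dn^m(w+d)_c\ge w_c.
\end{equation}

Comparable points of the same rank are equal. So $U(d,n)$ says that the left inequality holds for all $u\in S(d,n)$ and both $c$. That inequality is automatic if $u+e_c\notin S(d,n+1)$, for then $(u+d)_c$ is the largest $c$th coordinate in $P$. Similarly, $D(d,n+1)$ says that the right inequality holds for all $w\in S(d,n+1)$ and both $c$. It is automatic if $w-e_c\notin S(d,n)$, for then $w_c=0$. The remaining conditions are matched by~\eqref{eq:adj}.
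\end{proof}

\begin{eg}
Let $r,s\ge2$. The event $U(\delta,0)$ says that the upward walk from $(0,0)$ visits $(1,1)$. The event $D(\delta,1)$ says that the downward walks from $(2,1)$ and $(1,2)$ visit $(1,0)$ and $(0,1)$ respectively. Each fails exactly when the squares with bottoms $(0,0)$ and $(1,0)$ both have direction $e_1$, or those with bottoms $(0,0)$ and $(0,1)$ both have direction $e_2$.
\end{eg}

Write $S=S(d,n)$ and $S'=S(d,n+1)$. Two upward walks that meet stay together, so on $U(d,n)$ the walks from $S$ to $S+d$ form a $(d,n)$-family. The steps of a given family $\calL$ start at distinct vertices, so $\calL$ occurs with probability $\prod_{L\in\calL}p^\uparrow(L)$. The same reasoning applies to the downward walks on $D(d,n+1)$. By~\eqref{eq:path}, taking probabilities in Lemma~\ref{lem:dual} therefore gives
\begin{equation}\label{eq:shift}
W_f(d,n)\;g(S)\,\alpha(S+d)=W_g(d,n+1)\;\frac{\beta(S')}{g(S'+d)}.
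\end{equation}
If $d\ne(0,0)$, we can remove the weights of both endpoints of each path using~\eqref{eq:A}, and the identity becomes
\begin{equation}\label{eq:shifto}
\frac{W^\circ_f(d,n)}{\alpha(S)\,g(S+d)}=W^\circ_g(d,n+1)\;\frac{g(S')}{\beta(S'+d)}.
\end{equation}
The next lemma will cancel the extra factors in the ratio~\eqref{eq:main}.

\begin{lemma}\label{lem:ends}
Let $v\in P$, $d=(r,s)-v$ and $0\le n<|v|$. With $S,S'$ as above, put $C=S(d+\delta,n-1)$ and $C'=S(d+\delta,n)$. Then
\begin{align*}
\beta(S')&=\alpha(C)\,g(S)\,g(C'),\\
\beta(C'+d+\delta)&=\alpha(S+d)\,g(S'+d)\,g(C+d+\delta).
\end{align*}
\end{lemma}

\begin{proof}
The sets $S$ and $S'$ are consecutive ranks of the rectangle $\{u\in P:u\le v\}$. Let $E$ be the set of covers $u\lessdot w$ between them. An element $u\in S$ lies on two of these covers if $u\in C'$, and on one otherwise. An element $w\in S'$ lies on two if $w\in C+\delta$, and on one otherwise.

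By~\eqref{eq:square}, for $w\in S'$ the value $\beta(w)$ is the product of the $g$-labels of the lower covers of $w$, times $\alpha(w-\delta)$ if there are two of them. Hence
\[
\beta(S')=\alpha(C)\prod_{(u,w)\in E}g(u)=\alpha(C)\,g(S)\,g(C').
\]
For $u\in S$, the upper covers of $u+d$ are the points $w+d$ with $(u,w)\in E$. The product of $\alpha(u+d)$ and their $g$-labels is $\beta(u+d+\delta)$ if there are two of them, and $1$ otherwise. Hence
\[
\beta(C'+d+\delta)=\alpha(S+d)\prod_{(u,w)\in E}g(w+d)=\alpha(S+d)\,g(S'+d)\,g(C+d+\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We induct on $k$, for all generic labelings at once. Section~\ref{ss:zero} treats $k=0$, so let $k\ge1$; then $0\le n<|v|$. The statement for $g$ and $k-1$ says that $W_g(d,n+1)\neq0$ and
\[
(\rho_B^{k+1}f)(v)=(\rho_B^kg)(v)=\frac{W_g^\circ(d+\delta,n)}{W_g(d,n+1)}.
\]
In particular $W_f(d,n)\ne0$ by~\eqref{eq:shift}. Dividing~\eqref{eq:shifto} for $(d+\delta,n-1)$ by~\eqref{eq:shift} for $(d,n)$ gives
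\begin{multline*}
\frac{W_f^\circ(d+\delta,n-1)}{W_f(d,n)}
=\frac{W_g^\circ(d+\delta,n)}{W_g(d,n+1)}\\
\times\frac{\alpha(C)\,g(S)\,g(C')}{\beta(S')}
\times\frac{\alpha(S+d)\,g(S'+d)\,g(C+d+\delta)}{\beta(C'+d+\delta)}.
\end{multline*}
The last two fractions equal $1$ by Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{ss:a}

It remains to match the two notations. Let $v=(i,j)$ and $k\le i+j$, and take $d$ and $n$ as in Proposition~\ref{prop:main}. Put
\[
h=k-M,\qquad p=[i-k]_+,\qquad q=[j-k]_+,\qquad \mu=\mu^{([k-j]_+,[k-i]_+)}.
\]
The shift $\mu$ carries the interval from $(i-h,j-h)$ to $(r,s)$ onto the interval $I\subseteq P$ from $(p,q)$ to $(p,q)+h\delta+d$. We have
\[
p+q+h=n,\qquad p=\max\{0,n-j\},\qquad p+h=\min\{i,n\}.
\]
Thus $S(d,n)$ consists of the points of rank $n$ with first coordinate in $[p,p+h]$, and $S(d+\delta,n-1)$ of the points of rank $n-1$ with first coordinate in $[p,p+h-1]$. These are the shifted starting points $s_\ell$ for $\varphi_{h+1}(i-h,j-h)$ and $\varphi_h(i-h,j-h)$ respectively. The displacement $t_\ell-s_\ell$ is $d$ in the first case and $d+\delta$ in the second. So the two shifted sums run over the $(d,n)$-families and the $(d+\delta,n-1)$-families.

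The shifted hexagon for $\varphi_{h+1}$ is $H=\{u\in I:n\le|u|\le n+|d|\}$. The one for $\varphi_h$ also contains the elements of $I$ of ranks $n-1$ and $n+|d|+1$, which are exactly the endpoints of its $h$ paths. Consequently
\begin{align*}
\mu\,\varphi_{h+1}(i-h,j-h)&=A^x(H)\,W_x(d,n),\\
\mu\,\varphi_h(i-h,j-h)&=A^x(H)\,W_x^\circ(d+\delta,n-1),
\end{align*}
and part (a) is~\eqref{eq:main} with $f=x$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Apply Proposition~\ref{prop:main} with $n=0$. Here $S(d,0)=\{(0,0)\}$ and $S(d+\delta,-1)=\emptyset$. The second formula of~\eqref{eq:transfer} holds for every generic labeling, since $\rho_B$ permutes these, and it gives $W_f(d,0)=f(d)$. Hence
\[
(\rho_B^{i+j+1}f)(i,j)=1/f(r-i,s-j)
\]
for every generic $f$. Given any $k\in\ZZ$, take $f=\rho_B^{k-i-j}x$.\qed

\subsection{Proof of file homomesy}\label{ss:file}

We prove Corollary~\ref{cor:file} by comparing a file with its two neighbors, an approach found in~\cite{EP} and~\cite[\S6]{Oka}. Let $-r\le c\le s$. Apply~\eqref{eq:square} to each pair of consecutive elements of $F_c$, and note that the bottom of $F_c$ has one lower cover in $\whP$ and its top has one upper cover. This gives $\beta(F_c)/\alpha(F_c)=g(F_{c-1})\,g(F_{c+1})$. By~\eqref{eq:A},
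\[
g(F_c)^2\,\frac{A^g(F_c)}{A^f(F_c)}=g(F_{c-1})\,g(F_{c+1}).
\]
When we multiply over a full period, the fractions telescope and leave $\Pi_c^2=\Pi_{c-1}\Pi_{c+1}$. The empty product $\Pi_{-r-1}$ is $1$, so it suffices to show that $\Pi_{-r}=1$.

The file $F_{-r}$ is the single point $(r,0)$. For $0\le k\le r$, formula~\eqref{eq:main} reads $\rho_B^{k+1}(r,0)=\prod_{j=0}^sA_{r-k,j}$, so $\prod_{t=1}^{r+1}\rho_B^t(r,0)=A^x(P)$. By symmetry $\prod_{t=1}^{s+1}\rho_B^t(0,s)=A^x(P)$. Part (b) gives $\rho_B^{r+1+t}(r,0)=1/\rho_B^t(0,s)$, and therefore $\Pi_{-r}=A^x(P)/A^x(P)=1$.\qed

\section{Related work and further directions}\label{sec:connect}

The maps $\up$ and $\dn$ define spanning trees of $P$ rooted at its top and bottom. Their coupling is a probabilistic form of the plane tree duality used in~\cite{JL2}, and~\eqref{eq:shift} is an identity of chain shifting type. In~\cite{JL1}, chain shifting is deduced from the formula for the iterates; here the deduction runs the other way. The sets $S(d,n)$ make this possible: on each side of the poset, either the starting points or the ending points reach the boundary, so Lemma~\ref{lem:dual} has no unmatched conditions.

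The proof of Proposition~\ref{prop:main} only adds, multiplies and divides labels. It can therefore be read in any commutative semifield. In the tropical semifield it proves the path formula, reciprocity and periodicity directly for piecewise-linear rowmotion.

Grinberg and Roby~\cite{GR22} proved reciprocity and a twisted periodicity over noncommutative rings, also without determinants. Their \emph{conversion lemma} compares sums over single paths and is a relative of~\eqref{eq:shift}. Their argument uses subtraction to reduce to the lower boundary, and it does not give the path formula. Ours uses commutativity when it multiplies the weights of different paths. It would be interesting to know whether Lemma~\ref{lem:dual} can be given noncommutative weights, and whether similar pairs of events describe the iterates of $\rho_B$ on trapezoids or on the other minuscule posets.

\begin{thebibliography}{TW98}

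\bibitem[Arr79]{Arr79}
R.~Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem[BS74]{BS74}
A.~Brouwer and A.~Schrijver, \emph{On the period of an operator, defined on antichains}, Math. Centrum report ZW 24/74, 1974.

\bibitem[CF95]{CF95}
P.~Cameron and D.~Fon-der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem[EP13]{EP}
D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, arXiv:1310.5294.

\bibitem[GR15]{GR15}
D.~Grinberg and T.~Roby, \emph{Iterative properties of birational rowmotion II: rectangles and triangles}, Electron. J. Combin. \textbf{22} (2015), no.~3, Paper 3.40.

\bibitem[GR22]{GR22}
D.~Grinberg and T.~Roby, \emph{Birational rowmotion on a rectangle over a noncommutative ring}, arXiv:2208.11156.

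\bibitem[JL23]{JL2}
J.~Johnson and R.~I. Liu, \emph{Plane partitions and rowmotion on rectangular and trapezoidal posets}, arXiv:2311.07133.

\bibitem[JL24]{JL1}
J.~Johnson and R.~I. Liu, \emph{Birational rowmotion and the octahedron recurrence}, Algebr. Comb. \textbf{7} (2024), no.~5, 1453--1477; arXiv:2204.04255.

\bibitem[MR19]{MR}
G.~Musiker and T.~Roby, \emph{Paths to understanding birational rowmotion on products of two chains}, Algebr. Comb. \textbf{2} (2019), no.~2, 275--304; arXiv:1801.03877.

\bibitem[Oka20]{Oka}
S.~Okada, \emph{Birational rowmotion and Coxeter-motion on minuscule posets}, arXiv:2004.05364.

\bibitem[SW12]{SW12}
J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. \textbf{33} (2012), 1919--1942.

\bibitem[TW98]{TW98}
B.~T\'oth and W.~Werner, \emph{The true self-repelling motion}, Probab. Theory Related Fields \textbf{111} (1998), 375--452.

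\end{thebibliography}

\end{document}
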